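\documentclass[11pt, oneside]{amsart}
\usepackage[centering]{geometry}
\usepackage{amssymb,bm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\HH{\mathcal{H}}
\newcommand\KK{\mathcal{K}}
\newcommand\UU{\mathcal{U}}
\newcommand\be{\bm{\epsilon}}
\newcommand\bt{\bm{\theta}}
\newcommand\dd{\mathrm{d}}

\title[Kloosterman paths in small residue classes]{Distribution of Kloosterman paths in small residue classes to high prime power moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the paths traced by the partial sums of the Kloosterman sums $S(a,b;p^n)$, for a fixed odd prime $p$ and $n\to\infty$, when $a$ is confined to one residue class $\alpha\bmod p^{\kappa}$. For $\kappa=1$, Mili\'cevi\'c and Zhang proved that these paths converge in law to a random Fourier series. We ask how fast $\kappa$ may grow. If $\alpha$ is an integer, the paths converge in law if and only if $\kappa=o(n)$. If $\alpha$ is any transcendental $p$-adic integer, a class of $n^{8/3}(\log n)^3$ elements is enough. For almost every $\alpha$, the threshold for the number of elements is exactly $(\log\log n)^2$ for finite distributions, and it lies between $(\log\log n)^3$ and $(\log\log n)^{4+o(1)}$ for convergence in law. The same limit also arises, for almost every $\alpha$, from a single path to each modulus.
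\end{abstract}

\maketitle

\section{Introduction}

The limiting shape of the partial sums of Kloosterman sums was discovered by Kowalski and Sawin~\cite{KS} for prime moduli. Ricotta, Royer, and Shparlinski~\cite{RR,RRS} treated a fixed power of a large prime, and Mili\'cevi\'c and Zhang~\cite{MZ} treated high powers of a fixed prime. Each of these theorems averages over a positive proportion of all residues. In this paper, we ask how small a residue class can be and still obey the limit law of \cite{MZ}. The answer turns out to depend on the arithmetic nature of the center of the class.

\subsection{Kloosterman paths}
Fix an odd prime $p$ and integers $a_1,b$ coprime to $p$. Let $q=p^n$ with $n\geqslant2$, and for $a\in\Z_p$ let
\[ K_q(a)=\frac1{\sqrt q}\sum_{1\leqslant x\leqslant q,\ p\nmid x}e\Big(\frac{ax+b\bar x}q\Big). \]
The \emph{Kloosterman path} $\gamma_q(a)=\gamma_q(\cdot\,;a)\in C^0([0,1],\mathbb C)$ is the piecewise linear function that passes through the $\varphi(q)$ nonempty partial sums of $K_q(a)$ at equally spaced times, from $t=0$ to $t=1$. Write
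\[ \UU=a_1+p\Z_p,\qquad \HH=\big\{h\in\Z:(a_1-h)b\in(\Z/p\Z)^{\times2}\big\}. \]
With $\Theta_h$ independent and uniform on $\R/\Z$, consider the random Fourier series
\begin{equation}\label{series}
\KK(t)=\sum_{h\in\HH}\beta(h;t)\,2\cos(2\pi\Theta_h),\qquad \beta(h;t)=\frac{e(ht)-1}{2\pi ih},\quad\beta(0;t)=t.
\end{equation}

Given a \emph{center} $\alpha\in\UU$ and integers $1\leqslant\kappa=\kappa(n)\leqslant n$, let $\Gamma_n(\alpha,\kappa)$ be the random path $\gamma_q(a)$, where $a$ is uniform among the
\[ M=p^{n-\kappa} \]
residues modulo $q$ with $a\equiv\alpha\pmod{p^\kappa}$. We call $M$ the \emph{size} of the class. The main theorem of \cite{MZ} states that $\Gamma_n(\alpha,1)$, a class of size $q/p$, converges in law to $\KK$ as $n\to\infty$.

\subsection{Main results}
For the residue classes of a fixed integer, we find the exact range in which convergence persists.

\begin{theorem}\label{main}
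Let $\alpha\in\UU$ be an integer or, more generally, a rational number. Then $\Gamma_n(\alpha,\kappa)$ converges in law in $C^0([0,1],\mathbb C)$ if and only if $\kappa=o(n)$. When $\kappa=o(n)$, the limit is $\KK$, and the convergence holds uniformly over all centers $\alpha\in\UU$.
\end{theorem}

The obstruction cannot be seen in a single complete sum. Indeed, it is observed in \cite[remark after Theorem~3]{MZ} that $K_q(a)$ keeps its limiting distribution whenever $M\to\infty$. The path, however, records all shifted sums $K_q(a-h)$, whose angles are essentially $2\sqrt{b(a-h)}/q$, and on a small class these angles may be dependent. For example, if $\alpha=b=1$, $p\geqslant5$, and $\kappa\geqslant n/2$, then $\sqrt a-2\sqrt{a+3}$ is constant modulo $q$ for suitable branches of the square root.

To measure such dependence, we attach to every finitely supported integer vector $\be=(\epsilon_h)_{h\in\HH}$ the analytic function
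\begin{equation}\label{f-def}
f_{\be}(x)=2\sum_{h\in\HH}\epsilon_h\sqrt{b(x-h)}\qquad(x\in\UU),
\end{equation}
and we set
\[ \rho(\alpha)=\sup_{\be\neq\bm0}\ \operatorname{ord}_{x=\alpha}\big(f_{\be}(x)-f_{\be}(\alpha)\big)\in\{1,2,\dots\}\cup\{\infty\}. \]
We will see that $\rho(\alpha)=\infty$ for rational $\alpha$ and $\rho(\alpha)=1$ for transcendental $\alpha$.

\begin{theorem}\label{general}
Let $\alpha\in\UU$. If $\Gamma_n(\alpha,\kappa)$ converges in law to $\KK$, then
\begin{equation}\label{criterion}
n-k\kappa\to\infty\quad\text{for every integer }1\leqslant k\leqslant\rho(\alpha).
\end{equation}
Conversely, \eqref{criterion} implies convergence in law to $\KK$ provided that, for all large $n$,
\begin{equation}\label{size}
M\geqslant n^{8/3}(\log n)^3.
\end{equation}
In particular, for every transcendental $\alpha$, condition \eqref{size} alone is sufficient.
\end{theorem}

If $\rho(\alpha)\geqslant2$, then \eqref{criterion} implies \eqref{size}, so that \eqref{criterion} is necessary and sufficient. For all but countably many centers, Theorem~\ref{general} reduces the number of paths in the theorem of \cite{MZ} from $q/p$ to a power of $\log q$.

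\subsection{Typical centers}
It is natural to expect that \eqref{size} can be removed, so that $M\to\infty$ would suffice for transcendental centers. This is false, even for a random center, and we can locate the point of failure.

\begin{theorem}\label{typical}
Suppose that $M=p^{n-\kappa}$ is nondecreasing in $n$ and tends to infinity.
\begin{enumerate}
\item\label{t1} For almost every $\alpha\in\UU$, $\Gamma_n(\alpha,\kappa)$ converges to $\KK$ in the sense of finite distributions if and only if $M/(\log\log n)^2\to\infty$.
\item\label{t2} For almost every $\alpha\in\UU$, $\Gamma_n(\alpha,\kappa)$ converges in law to $\KK$ if $M\gg(\log\log n)^{4+\eta}$ for some $\eta>0$, and it is not tight unless $M/(\log\log n)^3\to\infty$.
\item\label{t3} Unless $M/(\log n)^3\to\infty$, tightness fails for a dense $G_\delta$ set of $\alpha\in\UU$, and hence for some transcendental $\alpha$.
\item\label{t4} In all cases, the bounded Lipschitz distance between $\Gamma_n(\alpha,\kappa)$ and $\KK$ tends to zero on average over $\alpha\in\UU$.
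\end{enumerate}
\end{theorem}

At the endpoint $\kappa=n$ there is only one path to each modulus, and the limit law reappears if we average over $n$ instead.

\begin{theorem}\label{horizontal}
For almost every $\alpha\in\UU$, the path $\gamma_{p^n}(\alpha)$, with $n$ uniform in $\{2,\dots,X\}$, converges in law to $\KK$ as $X\to\infty$.
\end{theorem}

\begin{remark}
Theorem~\ref{typical}\eqref{t2} shows that the critical value of $n-\kappa$ for a typical center has the order of magnitude $\log\log\log n$. We do not determine whether the critical power of $\log\log n$ is $3$, $4$, or something in between. Nor do we close the gap between Theorem~\ref{typical}\eqref{t3} and \eqref{size} for the worst transcendental centers. The quantity $n^{8/3}$ is the fourth power of the Vinogradov--Korobov barrier $n^{2/3}$.
\end{remark}

\subsection{Sums of products}
The proof in \cite{MZ} rests on power savings in complete sums of products of Kloosterman sums, which Mili\'cevi\'c, Robinson, and Shupe~\cite{MRS} have recently sharpened. In a class of size $M$, a positive proportion of the shifts, depending only on $M$, can give no cancellation at all. We therefore estimate the dyadic blocks of the Fourier expansion of the path in the supremum norm, a strategy familiar from work on the maximum of partial sums~\cite{MV,ABL}.

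In a small class the angles are linear in $a$, and a fourth moment shows that each long block has mean size at most $M^{-1/4+o(1)}$. What matters then is how many blocks lack a good pointwise bound. For an arbitrary center there are about $n^{2/3}$ of them, by the method of Postnikov and Vinogradov as used in \cite{Kor,LSZ}. For a typical center there are only about $\log\log n$, by high moments. To bound the complete sums that occur, we adapt the Vandermonde argument of \cite[Section~4]{MZ}. For the negative parts of Theorem~\ref{typical}, we prescribe many angles at once so that the blocks reinforce each other. The pattern that destroys tightness is modeled on Knapp's example in Fourier restriction theory.

\subsection*{Notation:}
Implied constants may depend on $p$. We write $e(z)=e^{2\pi iz}$, and $\|z\|$ is the distance from $z$ to $\Z$. Elements of $\Q_p$ are read modulo $1$ through $\Q_p/\Z_p=\Z[1/p]/\Z\subset\R/\Z$. Averages over residue classes, and the words ``almost every'', refer to the Haar probability measure. The letters $H$ and $Y$ always denote powers of $2$, also in summations.

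\section{Preliminaries}

\subsection{Probabilistic notions}
For random elements $\Gamma,\Gamma'$ of $C^0([0,1],\mathbb C)$, the bounded Lipschitz distance is $d(\Gamma,\Gamma')=\sup_\Phi|\E\Phi(\Gamma)-\E\Phi(\Gamma')|$, where $\Phi$ runs over the $1$-Lipschitz functions with values in $[-1,1]$. It metrizes convergence in law, and a sequence that converges in law is tight \cite[Chapter~11]{Dud}. We will use the continuous linear functionals
\[ \Lambda_h(\gamma)=\gamma(1)-\gamma(0)+2\pi ih\int_0^1\gamma(t)e(-ht)\,\dd t\qquad(h\in\Z). \]
Integration by parts shows that $\Lambda_h(\beta(h';\cdot))$ is $1$ if $h=h'$ and $0$ otherwise.

\subsection{Square roots and angles}
Choose a square root of each nonzero square modulo $p$. Hensel's lemma extends this choice to a function $\sqrt{\cdot}$ on $\Z_p^{\times2}$, which is the one meant in \eqref{f-def}. By the classical evaluation of Kloosterman sums (see \cite[Lemma~2]{MZ}), for $a\in\UU$ we have $K_q(a-h)=0$ if $h\notin\HH$, and otherwise
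\begin{equation}\label{angles}
K_q(a-h)=2\cos\big(2\pi\theta_{q,h}(a)\big),\qquad\theta_{q,h}(a)=\frac{2\sqrt{b(a-h)}}q+\phi_{q,h},
\end{equation}
where $\phi_{q,h}\in\frac14\Z$ does not depend on $a$. Thus $\be\cdot\bt_q(a)=\sum_h\epsilon_h\theta_{q,h}(a)$ differs from $f_{\be}(a)/q$ by a constant, which vanishes modulo $1$ if $4\mid\be$.

For $x\in\UU$ and $y\in p\Z_p$, the binomial series gives $f_{\be}(x+y)=\sum_{k\geqslant0}f_{\be,k}(x)y^k$, with
\begin{equation}\label{taylor}
f_{\be,k}(x)=2\binom{1/2}k\sum_h\epsilon_h\frac{\sqrt{b(x-h)}}{(x-h)^k}\in\Z_p.
\end{equation}
Since $\binom{2k}k=\pm4^k(2k-1)\binom{1/2}k$, and a prime power dividing $\binom{2k}k$ is at most $2k$, we have
\begin{equation}\label{binomial}
1/(2k)\leqslant\big|\tbinom{1/2}k\big|_p\leqslant1\qquad(k\geqslant1).
\end{equation}
In a class of size $M\leqslant\sqrt q$ only the linear term survives, and for $u\in\Z_p$,
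\begin{equation}\label{linear}
\theta_{q,h}\Big(\alpha+\frac{uq}M\Big)=\theta_{q,h}(\alpha)+\frac{ur_h}M,\qquad r_h=\frac b{\sqrt{b(\alpha-h)}},\qquad h=\alpha-br_h^{-2}.
\end{equation}
Here $r_h\bmod M$ depends only on $(\alpha-h)\bmod M$.

\subsection{Stationary phase and two classical estimates}
Let $V\subseteq\Z_p$ be a union of classes modulo $p$. Let $g,g':V\to\Z_p$ satisfy $g(u+y)\equiv g(u)+g'(u)y\pmod{y^2}$ for all $y\in p\Z_p$. Averaging over shifts by $p^{\lceil m/2\rceil}\Z_p$ shows that, for $m\geqslant1$,
\begin{equation}\label{stationary}
\Big|\int_Ve\big(g(u)/p^m\big)\,\dd u\Big|\leqslant\operatorname{meas}\big\{u\in V:g'(u)\equiv0\bmod p^{\lfloor m/2\rfloor}\big\}.
\end{equation}

We need Hua's bound with a constant that is independent of the degree.

\begin{lemma}[Cochrane--Zheng~\cite{CZ}]\label{hua}
If $g\in\Z[u]$ has degree at most $D$ and its reduction modulo $p$ is a nonconstant polynomial, then $\big|\sum_{u\bmod p^m}e(g(u)/p^m)\big|\leqslant4.41\,p^{m(1-1/D)}$ for all $m\geqslant1$.
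\end{lemma}

We also need Vinogradov's bilinear inequality and his mean value theorem; see \cite[Chapter~VI]{Kar}, or \cite[Lemma~4 and the proof of Theorem~1]{Kor}.

\begin{lemma}\label{vinogradov}
Let $D\geqslant2$ and $P\geqslant1$ be integers, let $s=6D^2$, and let $\xi_1,\dots,\xi_D\in\R$. Then
\[ \Big|\sum_{1\leqslant y,z\leqslant P}e\Big(\sum_{k=1}^D\xi_ky^kz^k\Big)\Big|^{4s^2}\leqslant P^{8s^2-4s}\mathcal J^2\prod_{k=1}^DV_k,\qquad V_k=\sum_{|\mu|<sP^k}\Big|\sum_{|\lambda|<sP^k}e(\xi_k\lambda\mu)\Big|, \]
where $\mathcal J\leqslant s^{6s}(2D)^{4s(D+1)}P^{2s-\frac12D(D+1)(1-e^{-6})}$.
\end{lemma}

\section{Reduction steps and the core argument}

In this section, we reduce convergence in law to two arithmetic statements. Suppressing $q$ from the notation, define
\begin{gather*}
S_H(t;a)=\sum_{|h|<H}\beta(h;t)K_q(a-h),\qquad F_Y(t;a)=\sum_{Y\leqslant|h|<2Y}\frac{K_q(a-h)}h\,e(ht),\\
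\tau_H(a)=\sum_{H\leqslant Y\leqslant q}\|F_Y(\cdot\,;a)\|_\infty,
\end{gather*}
and let $\KK_H$ be the part of \eqref{series} with $|h|<H$. The modulus in the next statement will be deterministic except in the proof of Theorem~\ref{horizontal}.

\begin{proposition}\label{core}
Consider a sequence of random pairs $(q,a)$, with $a\in\UU$, along which the least value of $q$ tends to infinity. For every fixed $H$,
\begin{equation}\label{triangle}
d(\gamma_q(a),\KK)\leqslant d(S_H,\KK_H)+\E\,\tau_H(a)+\mathrm O(H^{-1/4})+o(1).
\end{equation}
Moreover, $d(S_H,\KK_H)\to0$ provided that
\begin{equation}\label{W}
\E\,e\big(\be\cdot\bt_q(a)\big)\to0\quad\text{for every }\be\neq\bm0.
\end{equation}
Hence $\gamma_q(a)$ converges in law to $\KK$ if \eqref{W} holds together with
\begin{equation}\label{T}
\lim_{H\to\infty}\limsup\,\E\,\tau_H(a)=0.
\end{equation}
\end{proposition}

\subsection{Completion}

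\begin{lemma}\label{completion}
For $H\leqslant q$, $t\in[0,1]$, and $h\in\Z$,
\begin{align}
\gamma_q(t;a)&=S_H(t;a)+\sum_{H\leqslant Y\leqslant q}\frac{F_Y(t;a)-F_Y(0;a)}{2\pi i}+\mathrm O(q^{-1/2}\log q),\label{polya}\\
\Lambda_h(\gamma_q(a))&=K_q(a-h)+\mathrm O\big((1+|h|)q^{-1/2}\big).\label{coefficients}
\end{align}
\end{lemma}

\begin{proof}
There are $t\varphi(q)+\mathrm O(1)$ integers $1\leqslant x\leqslant tq$ coprime to $p$. So $\gamma_q(t;a)$ is within $\mathrm O(q^{-1/2})$ of the part of $K_q(a)$ with $x\leqslant tq$. Applied to this step function, $\Lambda_h$ gives exactly $K_q(a-h)$, which proves \eqref{coefficients}. For \eqref{polya} we use P\'olya's argument. We insert, at $y=x/q$, the truncated Fourier series
\[ \mathbf 1_{[0,t]}(y)=\sum_{|h|<N}\beta(h;t)e(-hy)+\mathrm O\Big(\frac1{1+N\|y\|}+\frac1{1+N\|y-t\|}\Big), \]
where $N$ is the least power of $2$ exceeding $q$. The error terms sum to $\mathrm O(\log q)$ over $x$.
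\end{proof}

\subsection{Dyadic blocks and sums of products}
The trigonometric polynomial $F_Y^k$ has fewer than $4kY$ frequencies, so $\|F_Y\|_\infty^{2k}\leqslant4kY\int_0^1|F_Y|^{2k}\,\dd t$ by the Cauchy--Schwarz inequality. Expanding the integral, we obtain for every random pair $(q,a)$ that
\begin{equation}\label{blocks}
\E\|F_Y\|_\infty^{2k}\leqslant\frac{4k}{Y^{2k-1}}\sum_{\substack{h_1,\dots,h_{2k}\in\HH,\ |h_i|<2Y\\h_1+\dots+h_k=h_{k+1}+\dots+h_{2k}}}\Big|\E\prod_{i=1}^{2k}K_q(a-h_i)\Big|.
\end{equation}
By \eqref{angles}, each product is the sum of the $4^k$ exponentials $e\big(\sum_i\pm\theta_{q,h_i}(a)\big)$.

\begin{proof}[Proof of Proposition~\ref{core}]
Inequality \eqref{blocks} remains valid with $2\cos(2\pi\Theta_h)$ in place of $K_q(a-h)$. For $k=2$, only the $\mathrm O(Y^2)$ quadruples with a repeated entry then contribute. Hence $\KK_H$ converges uniformly almost surely, and $\E\|\KK-\KK_H\|_\infty\ll H^{-1/4}$. Together with \eqref{polya}, this gives \eqref{triangle}. Under \eqref{W}, Weyl's criterion shows that $(\theta_{q,h}(a))_{h\in\HH,|h|<H}$ equidistributes on the torus. Since $S_H$ is a continuous function of this vector, it converges in law to $\KK_H$.
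\end{proof}

\section{Exponential sums}

In this section, we prove the estimates behind \eqref{W} and \eqref{T}.

\subsection{Complete sums}

\begin{definition}
For $J,R\geqslant1$, a vector $\be$ has \emph{type $(J,R)$} if its support has at most $J$ elements, one of which, $h_0$, satisfies $|\epsilon_{h_0}|_p\geqslant1/R$ and $|h-h_0|_p\geqslant1/R$ for all other $h$ in the support.
\end{definition}

Every nonzero vector has some type.

\begin{lemma}\label{vandermonde}
If $\be$ has type $(J,R)$ and $x\in\UU$, then $|f_{\be,k}(x)|_p\geqslant R^{-J}/(2J)$ for some $1\leqslant k\leqslant J$.
\end{lemma}

\begin{proof}
For $h$ in the support, put $z_h=(x-h)^{-1}\in\Z_p^\times$ and $c_h=\epsilon_h\sqrt{b(x-h)}$. Write $Z\prod_{h\neq h_0}(Z-z_h)=\sum_{1\leqslant k\leqslant J}\lambda_kZ^k$, with $\lambda_k\in\Z_p$. Then
\[ \Big|\sum_k\lambda_k\sum_hc_hz_h^k\Big|_p=\Big|c_{h_0}\prod_{h\neq h_0}(z_{h_0}-z_h)\Big|_p\geqslant R^{-J}. \]
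So one of the inner sums has absolute value at least $R^{-J}$, and we apply \eqref{taylor} and \eqref{binomial}.
\end{proof}

\begin{proposition}\label{complete}
Let $\be$ have type $(J,R)$ with $2JR^J\leqslant q^{1/4}$, and let $1\leqslant\kappa\leqslant n/(8J)$. For every class $B\subseteq\UU$ modulo $p^\kappa$,
\[ \big|\E_{a\in B}\,e(f_{\be}(a)/q)\big|\leqslant5q^{-1/(16J)}. \]
\end{proposition}

\begin{proof}
Split $B$ into classes $x+p^\ell\Z_p$, where $\ell=\lceil n/(8J)\rceil\leqslant n/(4J)$. Modulo $1$, the phase $f_{\be}(x+p^\ell u)/q$ is a polynomial in $u$ of degree at most $8J$. By Lemma~\ref{vandermonde}, the common denominator of its nonconstant coefficients is at least $qp^{-J\ell}R^{-J}/(2J)\geqslant q^{1/2}$. The claim follows from Lemma~\ref{hua}.
\end{proof}

For a fixed center, we can allow much smaller classes.

\begin{proposition}\label{local}
Fix $\alpha\in\UU$ and $\be\neq\bm0$, and let $k\geqslant1$ be least with $f_{\be,k}(\alpha)\neq0$. If $n-k\kappa\to\infty$, then the average of $e(f_{\be}(a)/q)$ over $a\in\alpha+p^\kappa\Z_p$ tends to zero.
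\end{proposition}

\begin{proof}
Proposition~\ref{complete} covers subsequences with bounded $\kappa$, so we may assume that $\kappa\to\infty$. The modulus of the average is $\big|\int_{\Z_p}e(g(u)/p^m)\,\dd u\big|$, where $m=n-k\kappa$ and $g(u)=\sum_{j\geqslant k}f_{\be,j}(\alpha)p^{(j-k)\kappa}u^j$. By \eqref{stationary}, this is at most the measure of the set of $u$ with
\[ kf_{\be,k}(\alpha)u^{k-1}\equiv0\pmod{p^{\min(\kappa,\lfloor m/2\rfloor)}}, \]
which tends to zero.
\end{proof}

\subsection{Sums of products in a small class}

\begin{proposition}\label{small}
If $a$ is uniform in any class in $\UU$ of size $M\leqslant\sqrt q$, then for all $Y$ and $t$,
\[ \E|F_Y(t;a)|^2\ll\frac1Y+\frac1M,\qquad\E\|F_Y\|_\infty^4\ll\frac{\log2Y}Y+\frac{\log2M}M. \]
\end{proposition}

\begin{proof}
By \eqref{linear}, the average of $\prod_iK_q(a-h_i)$ vanishes unless $\sum_i\pm r_{h_i}\equiv0\pmod M$ for some signs. With two factors this forces $h_1\equiv h_2\pmod M$, and the first bound follows.

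For the second, let $Q\geqslant1$ be the largest power of $p$ not exceeding $\min(Y,M)$. If a quadruple contributes to \eqref{blocks} with $k=2$, then $h_i=\alpha-bx_i^{-2}$ for units $x_i=\pm r_{h_i}$ satisfying
\[ x_1+x_2\equiv x_3+x_4,\qquad x_1^{-2}+x_2^{-2}\equiv x_3^{-2}+x_4^{-2}\pmod Q. \]
Each solution modulo $Q$ accounts for $\mathrm O((Y/Q)^3)$ quadruples. The number of solutions is
\[ \mathcal N=\frac1{Q^2}\sum_{v,w\bmod Q}\Big|\sum_{x\in(\Z/Q\Z)^\times}e\Big(\frac{vx+w\bar x^2}Q\Big)\Big|^4. \]
If $p\nmid(v,w)$, the congruence $vx^3\equiv2w$ has at most three unit solutions modulo any power of $p$. After cancelling $g=(v,w,Q)$, we see from \eqref{stationary} that the inner sum is $\mathrm O(\sqrt{Qg})$. Therefore $\mathcal N\ll Q^{-2}\sum_{g\mid Q}(Q/g)^2(Qg)^2\ll Q^2\log2Q$, and \eqref{blocks} gives $\E\|F_Y\|^4_\infty\ll Q^{-1}\log2Q$.
\end{proof}

\subsection{Short sums}
Sums of $K_q(h)$ over intervals of length at least $q^\eta$ are estimated in \cite{LSZ}. We need shorter intervals and a linear twist, and we follow the argument of \cite{Kor}.

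\begin{proposition}\label{short}
There is a constant $c>0$ such that $\|F_Y(\cdot\,;a)\|_\infty\ll\exp\big(-c(\log Y)^3/(\log q)^2\big)$ for all $a\in\UU$ and $Y\leqslant q$.
\end{proposition}

\begin{proof}
After partial summation and splitting $h$ into classes modulo $p$, it suffices to show that
\begin{equation}\label{short-goal}
\sum_{1\leqslant u\leqslant N}e\Big(\frac{2\sqrt{x-bpu}}q+tu\Big)\ll N\exp\Big(-c\frac{(\log N)^3}{(\log q)^2}\Big)
\end{equation}
for $x\in\Z_p^{\times2}$, $t\in\R$, and $N\leqslant q$. Here we take $c\leqslant\frac13$, so that the right-hand side increases with $N$. We may assume that $N$ is large.

Let $P$ be the largest power of $p$ not exceeding $N^{1/20}$, and let $D=\lfloor\log q/\log P\rfloor\geqslant20$. Replace $u$ by $u+(P/p)yz$, at a cost of $\mathrm O(P^3)$, and average over $1\leqslant y,z\leqslant P$. For each $u$, the binomial series turns the sum over $y,z$ into a sum $S$ as in Lemma~\ref{vinogradov}, up to a factor of modulus $1$. By \eqref{binomial}, for $D/2\leqslant k\leqslant3D/4$ the coefficient $\xi_k$ is a fraction whose reduced denominator $q_k$ satisfies
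\[ P^{D/4}/(2D)\leqslant q_k\leqslant P^{D/2+1}. \]
Put $Z_k=2sP^k$, so that $V_k\leqslant Z_k^2$ for all $k$. The matrix $(e(\xi_k\lambda\mu))_{\lambda,\mu\bmod q_k}$ has norm $\sqrt{q_k}$. Hence for $D/2\leqslant k\leqslant3D/4$, which is at least $D/5$ values of $k$, we have
\[ V_k\leqslant\sqrt{q_k}\,(Z_k/q_k+1)Z_k\leqslant Z_k^2P^{-D/10}. \]
Since $e^{-6}D(D+1)\leqslant D^2/100$, Lemma~\ref{vinogradov} gives $(|S|/P^2)^{4s^2}\leqslant e^{\mathrm O(D^3\log D)}P^{-D^2/100}$. As $4s^2=144D^4$, it follows that $S\ll P^{2-1/(14400D^2)}$, which implies \eqref{short-goal}.
\end{proof}

\section{Convergence in law}

In this section, we prove Theorems~\ref{general} and~\ref{main}. The sufficiency arguments apply equally along any subsequence of the moduli.

\subsection{Tightness}

\begin{proposition}\label{tight}
If $a$ is uniform in any class in $\UU$ whose size satisfies \eqref{size}, then
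\[ \E\,\tau_H(a)\ll H^{-1/5}+(\log n)^{-1/6}. \]
\end{proposition}

\begin{proof}
We may assume that $n$ is large and, after splitting the class, that $M\asymp n^{8/3}(\log n)^3$. Let $Y_0=\exp(Cn^{2/3}(\log n)^{1/3})$. If $C$ is large enough, Proposition~\ref{short} shows that each of the $\mathrm O(n)$ blocks with $Y>Y_0$ is $\mathrm O(n^{-2})$. By Proposition~\ref{small}, the remaining blocks contribute
\[ \ll H^{-1/5}+\Big(\frac{\log M}M\Big)^{1/4}\log Y_0\ll H^{-1/5}+(\log n)^{-1/6}.\qedhere \]
\end{proof}

\subsection{Proof of Theorem~\ref{general}}
Assume \eqref{criterion} and \eqref{size}. Proposition~\ref{local} gives \eqref{W} and Proposition~\ref{tight} gives \eqref{T}, so convergence follows from Proposition~\ref{core}.

If \eqref{criterion} fails, there are integers $k\leqslant\rho(\alpha)$ and $C\geqslant0$ such that $n-k\kappa\leqslant C$ along a subsequence. Choose $\be\neq\bm0$, with support $T$, such that $f_{\be,j}(\alpha)=0$ for $1\leqslant j<k$, and multiply it by $p^C$. Then $\be\cdot\bt_q(a)$ takes a single value $c_n\in\R/\Z$ on the class. Passing to a further subsequence, we have $c_n\to c$. By \eqref{coefficients}, the vector $(\Lambda_h(\gamma_q(a)))_{h\in T}$ lies within $o(1)$ of the compact set
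\[ \Big\{(2\cos2\pi x_h)_{h\in T}:x_h\in\R/\Z,\ \sum_h\epsilon_hx_h=c\Big\}. \]
The vector $(\Lambda_h(\KK))_{h\in T}=(2\cos2\pi\Theta_h)_{h\in T}$ lies in this set only if $\sum_h\pm\epsilon_h\Theta_h=c$ for some signs, an event of probability zero. Thus $\Gamma_n(\alpha,\kappa)$ does not converge to $\KK$.

Finally, for $\be\neq\bm0$, the product of $\sum_h\pm\epsilon_h(b(x-h))^{-1/2}$ over all choices of signs belongs to $\Q(x)$. It is nonzero because it has a pole at each $h$ in the support. It vanishes at the zeros of $f_{\be,1}$, which are therefore algebraic. So $\rho(\alpha)=1$ for transcendental $\alpha$, and then \eqref{size} implies \eqref{criterion}.\qed

\subsection{Proof of Theorem~\ref{main}}

\begin{lemma}\label{rational}
Let $\alpha\in\UU\cap\Q$ and $k\geqslant1$. There is a vector $\be$ with $4\mid\be$ such that $f_{\be}(\alpha)\notin\Q$ and $f_{\be,i}(\alpha)=0$ for $1\leqslant i<k$. In particular, $\rho(\alpha)=\infty$.
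\end{lemma}

\begin{proof}
Choose $h_0\in\HH$ with $b(\alpha-h_0)<0$, so that $\xi=\sqrt{b(\alpha-h_0)}\in\Z_p$ is irrational. Take $k$ distinct positive integers $j$ that are congruent to $1$ modulo $p$ and modulo the denominator of $\alpha$. The numbers $h_j=\alpha-j^2(\alpha-h_0)$ are distinct elements of $\HH$, and $\sqrt{b(\alpha-h_j)}=j\xi$. For $\be$ supported on them,
\[ f_{\be,i}(\alpha)=2\binom{1/2}i\frac{\xi}{(\alpha-h_0)^i}\sum_j\epsilon_{h_j}j^{1-2i}. \]
The rational $k\times k$ matrix $(j^{1-2i})$, where $0\leqslant i<k$, is invertible by Vandermonde's formula. We can therefore make the last sum nonzero for $i=0$ and zero for $1\leqslant i<k$.
\end{proof}

If $\kappa=o(n)$, then Propositions~\ref{complete} and~\ref{tight} give \eqref{W} and \eqref{T} for every sequence of centers. This proves the uniform convergence to $\KK$.

Conversely, let $\alpha$ be rational, and suppose that $\Gamma_n(\alpha,\kappa)$ has some limit in law. If $\liminf\kappa/n=0$, a subsequence converges to $\KK$, so the limit is $\KK$. Theorem~\ref{general} and Lemma~\ref{rational} then give $\kappa=o(n)$.

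It remains to exclude the case in which $k\kappa\geqslant n$ for some fixed $k$ and all $n$. Take $\be$ from Lemma~\ref{rational}, with support $T$, and let $z=f_{\be}(\alpha)$. On the whole class, $\be\cdot\bt_q(a)$ equals $c_n=z/p^n\in\R/\Z$. By \eqref{coefficients}, the vector $(K_q(a-h))_{h\in T}$ converges in law. Fix a point $(2\cos2\pi x_h)_{h\in T}$ in the support of the limit. We can choose $a_n$ in the class so that $K_q(a_n-h)\to2\cos2\pi x_h$ for all $h\in T$. Every limit point of $(c_n)$ thus has the form $\sum_h\pm\epsilon_hx_h$, and the set $\Omega$ of limit points is finite.

Since $pc_{n+1}=c_n$, we have $p\Omega=\Omega$. Multiplication by $p$ therefore permutes $\Omega$, and some integer $g\geqslant1$ annihilates $\Omega$. Then $\|gc_n\|\to0$, which means that $gz\equiv z_n\pmod{p^n}$ for integers $z_n=o(p^n)$. The congruence $z_{n+1}\equiv z_n\pmod{p^n}$ forces $z_n$ to be eventually constant. Hence $gz\in\Z$, which contradicts $z\notin\Q$.\qed

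\section{Typical centers}

In this section, we prove Theorems~\ref{typical} and~\ref{horizontal}. We show that, for a typical center, frequencies slightly above $\log n$ are negligible, while the angles at frequencies slightly below $\log n$ come close to any prescribed pattern infinitely often.

\subsection{High frequencies}

\begin{proposition}\label{high}
For almost every $\alpha\in\UU$ and all sufficiently large $n$, the bound
\[ \tau_H(a)\ll(H^{-1}\log n)^{1/2}+n^{-1/2} \]
holds for all $H$ and all $a$ in the classes with center $\alpha$ and size $M\leqslant n^3$.
\end{proposition}

\begin{proof}
Let $a$ be uniform in $\UU$, let $k=\lceil\log n\rceil$, and let $R$ be the largest power of $p$ not exceeding $\min(Y,n^4)$. Suppose that a tuple in \eqref{blocks} has an entry that is incongruent modulo $R$ to all other entries. Then its $4^k$ exponentials come from vectors of type $(2k,R)$. For large $n$, Proposition~\ref{complete} bounds the average of each by $5q^{-1/(32k)}$.

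Every other tuple occupies at most $k$ classes modulo $R$. Among its first $2k-1$ entries, which determine the last, we can select $k$ so that each of the other $k-1$ is congruent to a selected one. There are thus at most $4^k(4Y)^k(5kY/R)^{k-1}$ such tuples. As $q^{-1/(32k)}\leqslant R^{-k}$ for large $n$, we obtain
\[ \E\|F_Y\|_\infty^{2k}\leqslant(Ck)^kR^{1-k} \]
with an absolute constant $C$. By Markov's inequality, for a large constant $A$ we have $\|F_Y\|_\infty\leqslant A\sqrt{k/R}$ outside a set of measure $R(C/A^2)^k\leqslant n^{-7}$.

Summing over the $\mathrm O(n)$ values of $Y$, we get the stated bound for all $a$ outside a union of classes modulo $q$ of measure $\mathrm O(n^{-6})$. The centers $\alpha$ for which a class of size at most $n^3$ meets this union have measure $\mathrm O(n^{-3})$. The Borel--Cantelli lemma finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{typical}: convergence}
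Call $\alpha$ \emph{regular} if it is transcendental and satisfies Proposition~\ref{high}. Almost every $\alpha$ is regular, and for regular $\alpha$ Proposition~\ref{local} gives \eqref{W}.

Let $H^*$ be the least power of $2$ exceeding $\log n\log\log n$. If $\alpha$ is regular and $M\leqslant n^3$, then $\tau_{H^*}=o(1)$ on the whole class. For $H\leqslant H^*$, Proposition~\ref{small} and \eqref{polya} now give
\begin{align}
\E|\gamma_q(t;a)-S_H(t;a)|&\ll H^{-1/2}+M^{-1/2}\log(2H^*/H)+o(1),\label{pointwise}\\
\E\,\tau_H(a)&\ll H^{-1/5}+(M^{-1}\log M)^{1/4}\log H^*+o(1).\notag
\end{align}
If $M>n^3$, we use Proposition~\ref{tight} instead. Since $\log H^*\asymp\log\log n$, the convergence statements in \eqref{t1} and \eqref{t2} follow from Proposition~\ref{core}.

For \eqref{t4}, we average \eqref{triangle} over $\alpha$. The average of $d(S_H,\KK_H)$ tends to zero by dominated convergence. The average of $\E\,\tau_H$ is the mean of $\tau_H$ over $\UU$, which is bounded by Proposition~\ref{tight} with $\kappa=1$.

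\subsection{Prescribing the angles}
Suppose that for the pairs $(n,H)$ under consideration we are given \emph{targets} $\vartheta_h=\vartheta_h(n,H,\alpha)\in\R/\Z$, which depend on $\alpha$ only modulo $p^{\lfloor\sqrt n\rfloor}$. We say that $\alpha$ is \emph{$(n,H)$-aligned} if
\[ \|\theta_{q,h}(\alpha)-\vartheta_h\|\leqslant1/H\quad\text{for all }h\in\HH\text{ with }|h|<H. \]

\begin{lemma}\label{align}
For any choice of targets, the following hold.
\begin{enumerate}
\item\label{a1} If $H\asymp n^{1/4}$, every fixed nonempty open subset of $\UU$ contains an $(n,H)$-aligned point once $n$ is large.
\item\label{a2} If $X\to\infty$ and $H\asymp\log X/(\log\log X)^2$, every $\alpha$ outside a set of measure $o(1)$ is $(n,H)$-aligned for some $n\in[X/2,X]$.
\end{enumerate}
\end{lemma}

\begin{proof}
As in the classical proofs of Kronecker's theorem, we use a peaked trigonometric polynomial. Let $L=H^4$, and write
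\[ G_n(\alpha)=\prod_{h\in\HH,\,|h|<H}\cos^{2L}\pi\big(\theta_{q,h}(\alpha)-\vartheta_h\big)=\sum_{\|\be\|_\infty\leqslant L}g_{\be}\,e\big(\be\cdot(\bt_q(\alpha)-\bm\vartheta)\big). \]
Here $g_{\be}\geqslant0$, $\sum g_{\be}=1$, and $g_{\bm0}\geqslant(2L+1)^{-2H}=e^{-\mathrm O(H\log H)}$. If $\alpha$ is not aligned, then $G_n(\alpha)\leqslant e^{-H^2}<g_{\bm0}/2$. Every nonzero $\be$ that occurs has type $(2H,L)$.

In case \eqref{a1}, Proposition~\ref{complete} shows that the mean of $G_n$ on any class modulo $p^{\lfloor\sqrt n\rfloor}$ is $g_{\bm0}+\mathrm O(q^{-1/(32H)})>g_{\bm0}/2$. So every such class contains an aligned point.

In case \eqref{a2}, let $\mathcal I$ be the set of multiples of $\lceil\sqrt X\rceil$ in $[X/2,X]$. We work on each class modulo $p^{\lfloor\sqrt X\rfloor}$, where all targets are constant. For $n<n'$ in $\mathcal I$, the phases in $(G_n-g_{\bm0})(G_{n'}-g_{\bm0})$ are, up to constants, $f_{\be''}(\alpha)/p^{n'}$, where $\be''=\be'+p^{n'-n}\be$ and $\be'\neq\bm0$. Since $p^{n'-n}>L$, the vector $\be''$ still has type $(2H,L)$. By Proposition~\ref{complete}, the mean of this product is $\mathrm O(1/X)$. Hence
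\[ \E_{\alpha\in\UU}\Big(\frac1{|\mathcal I|}\sum_{n\in\mathcal I}G_n(\alpha)-g_{\bm0}\Big)^2\ll X^{-1/2}. \]
As $g_{\bm0}=X^{-o(1)}$, the claim follows from Chebyshev's inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{typical}: divergence}
Let $\nu\in\{2,3\}$, and suppose that $M/(\log\log n)^\nu$ does not tend to infinity. Since $M$ is nondecreasing, there are arbitrarily large $X$ such that $M\ll(\log H)^\nu$ for all $n\in[X/2,X]$, with $H$ as in Lemma~\ref{align}\eqref{a2}. Thus, for any targets, almost every $\alpha$ is $(n,H)$-aligned along some sequence with
\begin{equation}\label{sequence}
n,H,M\to\infty,\qquad H\leqslant n,\qquad M\ll(\log H)^\nu.
\end{equation}
If instead $M/(\log n)^3$ does not tend to infinity, we use Lemma~\ref{align}\eqref{a1}. The sets of aligned points are open, so Baire's theorem gives the same conclusion, with $\nu=3$, for a dense $G_\delta$ set of $\alpha$. It remains to choose the targets. They will depend only on $\alpha\bmod M$. Below we write $a=\alpha+uq/M$ with $0\leqslant u<M$, and implied constants may depend on the one in \eqref{sequence}.

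\subsubsection*{Failure of tightness $(\nu=3)$}
Let $Q$ be the least power of $p$ with $Q^3\geqslant M$. Then $Q\ll\log H$, and $Q^2<M$ for large $M$. With $\langle h\rangle\in[0,Q)$ the residue of $h$ modulo $Q$, choose
\[ \vartheta_h=-\langle h\rangle r_h/M+\tfrac12\mathbf 1_{h<0}. \]
Let $N=\lfloor\sqrt H\rfloor$ and $w_h=1/\max(|h|,N)-1/H$, and consider the operator
\[ (T_H\gamma)(t)=\sum_{0<|h|<H}\operatorname{sgn}(h)\,w_h\Lambda_h(\gamma)e(ht). \]
This is $2\pi i$ times the difference of the Fej\'er means, of orders $H$ and $N$, of the continuous periodic function $\gamma(t)-t\Lambda_0(\gamma)$. The operators $T_H$ are therefore uniformly bounded, and by Fej\'er's theorem $\|T_H\gamma\|_\infty\to0$ uniformly on compact sets. So it suffices to show that, for aligned $\alpha$, we have $\|T_H\gamma_q(a)\|_\infty\gg1$ for a positive proportion of $u$.

Let $u=h_0+Qj$, where $h_0\in\HH\cap[0,Q)$ and $p\nmid j$. These $u$ have proportion $(p-1)^2/(2p^2)$. For $h=h_0+Qv$ with $0<|h|<H$, alignment, \eqref{linear}, and \eqref{coefficients} give
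\[ \operatorname{sgn}(h)\Lambda_h(\gamma_q(a))=2\cos(2\pi x_h)+\mathrm O(1/H),\qquad x_h=Qjr_h/M. \]
We have $r_h\equiv r_{h_0}+r'Qv\pmod{Q^2}$ with the unit $r'=r_{h_0}/(2(\alpha-h_0))$. As $M\mid Q^3$, the phase $x_h$ is linear in $v$ modulo $1$, and its slope has the odd denominator $M/Q^2>1$. Restricting a trigonometric polynomial to the frequencies in one class modulo $Q$ does not increase its supremum norm. Restricting to $h\equiv h_0$ and evaluating at a suitable $t$, we find that
\[ \|T_H\gamma_q(a)\|_\infty\geqslant\Big|\sum_{\substack{0<|h|<H\\h\equiv h_0\bmod Q}}w_h\big(1+e(-2x_h)\big)\Big|-\mathrm O\Big(\frac{\log H}H\Big). \]
The terms $w_he(-2x_h)$ contribute $\mathrm O(M/N)=o(1)$ by partial summation, while $\sum w_h\gg(\log H)/Q\gg1$. This completes the proofs of \eqref{t2} and \eqref{t3}.

\subsubsection*{Failure for finite distributions $(\nu=2)$}
We examine the time $t=\frac12$. Let $\HH'$ be the set of odd elements of $\HH$. The variable
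\[ W=\pi\operatorname{Im}\KK(\tfrac12)=\sum_{h\in\HH'}\frac{2\cos2\pi\Theta_h}h \]
has mean zero and variance $v=2\sum_{h\in\HH'}h^{-2}$. Put $\sigma=M^{-1/2}\log H\gg1$, and for a function $\chi:\Z/M\Z\to\R/\Z$ let
\[ W_\chi(u)=\sum_{h\in\HH',\,|h|<H}\frac2{|h|}\cos2\pi\Big(\chi(h)+\frac{ur_h}M\Big). \]
Let the values of $\chi$ be independent and uniform. For each $u$, $W_\chi(u)$ is then a sum of independent multiples of cosines of uniform angles, one for each class modulo $M$. Its fourth moment is thus at most $3v_1^2$, where its variance is
\[ v_1=2\sum_{\substack{h,h'\in\HH',\ |h|,|h'|<H\\h\equiv h'\bmod M}}\frac1{|hh'|}. \]
The diagonal contributes $v+\mathrm O(1/H)$, and the other terms contribute $\asymp(\log H)^2/M=\sigma^2$. Taking $\lambda=\delta/\sigma$ with a sufficiently small constant $\delta>0$, we get
\[ \E_\chi\cos\big(\lambda W_\chi(u)\big)\leqslant1-\frac{\lambda^2v_1}2+\frac{\lambda^4v_1^2}8\leqslant1-\frac{\lambda^2v}2-\delta^3\leqslant\E\cos(\lambda W)-\delta^3. \]
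We can therefore fix $\chi$, depending on $\alpha\bmod M$, such that $\E_u\cos(\lambda W_\chi(u))\leqslant\E\cos(\lambda W)-\delta^3$. Choose the targets $\vartheta_h=\chi(h)+\frac12\mathbf 1_{h<0}$.

If $\alpha$ is aligned, then $\pi\operatorname{Im}S_H(\frac12;a)=W_\chi(u)+o(1)$ by \eqref{linear}. If $\alpha$ is also regular, the right-hand side of \eqref{pointwise} is $o(\sigma)$, because $\log(2H^*/H)=o(\log H)$. Hence
\[ \E_u\cos\big(\lambda\pi\operatorname{Im}\gamma_q(\tfrac12;a)\big)\leqslant\E\cos(\lambda W)-\delta^3+o(1). \]
Here $\lambda$ is bounded, and convergence in law implies locally uniform convergence of characteristic functions. So $\gamma_q(\frac12;a)$ does not converge in law to $\KK(\frac12)$, which completes the proof of \eqref{t1}.\qed

\subsection{Proof of Theorem~\ref{horizontal}}
It suffices to let $X$ run through the fourth powers and to take $n$ uniform in $[\sqrt X,X]$. Let $\be\neq\bm0$ be either a fixed vector, or one of the $(\log X)^{\mathrm O(1)}$ vectors with $\|\be\|_1\leqslant4$ supported on $|h|\leqslant2\log^2X$. For $n<n'$, the difference $\be\cdot\bt_{p^n}-\be\cdot\bt_{p^{n'}}$ equals $(p^{n'-n}-1)f_{\be}/p^{n'}$ up to a constant, and $(p^{n'-n}-1)\be$ has the same type as $\be$. Proposition~\ref{complete} therefore gives
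\[ \E_{\alpha\in\UU}\big|\E_n\,e\big(\be\cdot\bt_{p^n}(\alpha)\big)\big|^2\ll1/X. \]
By the Borel--Cantelli lemma, for almost every $\alpha$ the inner average is at most $X^{-1/4}$ for large $X$, uniformly over the vectors of the second kind.

The fixed vectors give \eqref{W} for the random pair $(p^n,\alpha)$. The other vectors, together with \eqref{blocks}, give $\E_n\|F_Y\|_\infty^4\ll Y^{-1}+X^{-1/4}$ for $Y\leqslant\log^2X$. By Proposition~\ref{high}, the remaining blocks contribute $o(1)$ to $\tau_H(\alpha)$. Thus \eqref{T} holds, and Proposition~\ref{core} applies.\qed

\begin{thebibliography}{RRS20}

\bibitem[ABL21]{ABL} P.~Autissier, D.~Bonolis, and Y.~Lamzouri, \emph{The distribution of the maximum of partial sums of Kloosterman sums and other trace functions}, Compos. Math. \textbf{157} (2021); arXiv:1909.03266.

\bibitem[CZ01]{CZ} T.~Cochrane and Z.~Zheng, \emph{On upper bounds of Chalk and Hua for exponential sums}, Proc. Amer. Math. Soc. \textbf{129} (2001), 2505--2516.

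\bibitem[Dud02]{Dud} R.~M. Dudley, \emph{Real analysis and probability}, Cambridge University Press, 2002.

\bibitem[Kar93]{Kar} A.~A. Karatsuba, \emph{Basic analytic number theory}, Springer, 1993.

\bibitem[Kor16]{Kor} M.~A. Korolev, \emph{Short Kloosterman sums to powerful modulus}, arXiv:1604.02300.

\bibitem[KS16]{KS} E.~Kowalski and W.~Sawin, \emph{Kloosterman paths and the shape of exponential sums}, Compos. Math. \textbf{152} (2016), 1489--1516.

\bibitem[LSZ18]{LSZ} K.~Liu, I.~E. Shparlinski, and T.~Zhang, \emph{Divisor problem in arithmetic progressions modulo a prime power}, Adv. Math. \textbf{325} (2018), 459--481.

\bibitem[MRS26]{MRS} D.~Mili\'cevi\'c, C.~Robinson, and C.~Shupe, \emph{Sums of products of Kloosterman sums to prime power moduli}, arXiv:2608.21346.

\bibitem[MV79]{MV} H.~L. Montgomery and R.~C. Vaughan, \emph{Mean values of character sums}, Canad. J. Math. \textbf{31} (1979), 476--487.

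\bibitem[MZ23]{MZ} D.~Mili\'cevi\'c and S.~Zhang, \emph{Distribution of Kloosterman paths to high prime power moduli}, Trans. Amer. Math. Soc. Ser. B \textbf{10} (2023); arXiv:2005.08865.

\bibitem[RR18]{RR} G.~Ricotta and E.~Royer, \emph{Kloosterman paths of prime powers moduli}, Comment. Math. Helv. \textbf{93} (2018), 493--532.

\bibitem[RRS20]{RRS} G.~Ricotta, E.~Royer, and I.~Shparlinski, \emph{Kloosterman paths of prime powers moduli, II}, Bull. Soc. Math. France \textbf{148} (2020), 173--188.

\end{thebibliography}

\end{document}
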